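\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\unit}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\half}{\tfrac12}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\begin{document}

\title{Polynomially many Simplex pivots\\on half-integral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomially many Simplex pivots on half-integral polytopes}
\institute{}
\maketitle

\begin{abstract}
We ask how many Simplex pivots, degenerate ones included, it takes to
optimize over a half-integral polytope, that is, a polytope with all
vertices in $\{0,\half,1\}^d$. These polytopes have monotone paths of
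linear length, but a polynomial bound on the number of pivots was known
only in special cases, such as $0/1$-polytopes.

We prove that $O(d^5\log^3 d)$ Simplex pivots suffice, for every system
of inequalities describing the polytope, every objective and every
feasible starting basis. Together with a lower bound of Black, this shows
that lattice polytopes in $[0,k]^d$ admit pivot sequences of length
polynomial in $d$ exactly when $k\leq2$. On the way, we show that on any
polytope, however degenerate, an entire shadow path can be followed with
linearly many Simplex pivots per edge.
\end{abstract}

\section{Introduction}\label{sec:intro}

More than seventy years after Dantzig~\cite{Dantzig} proposed it, the
Simplex method is still a standard tool for solving linear programs
(LPs), and its worst-case behavior is still one of the main puzzles of
optimization. Before looking for a good pivot rule on a class of LPs, one
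has to answer a more basic question: does the method have any short run
on that class?

A run is a sequence of \emph{feasible bases}, each describing a vertex of
the feasible region. Consecutive bases differ in one index, and the index
that enters must have positive reduced cost. We call this operation a
\emph{Simplex pivot}. A \emph{nondegenerate} pivot crosses an edge to a
vertex of larger objective value, whereas a \emph{degenerate} one only
changes the description of the current vertex. The vertices of a run
therefore form a \emph{monotone path}, and short runs require short
monotone paths. A counterexample to the polynomial Hirsch conjecture has
recently been announced (see~\cite[Section~1]{CW}), which adds to the
interest of determining the structured classes on which short runs exist.

Knowing a short monotone path does not decide the matter. At a degenerate
vertex the available edges depend on the basis, and the basis may be
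changed only by pivots with positive reduced cost. A desired edge can be
out of reach altogether (see~\cite{BKS} and the discussion
in~\cite{San}). Perturbing the right-hand side removes the degeneracy,
but it also removes properties such as integrality, from which the short
paths were derived.

Lattice polytopes in $[0,k]^d$ are a classical test case. Their diameter
is at most $kd$~\cite{KO}, and their monotone paths are by now well
understood. From every vertex there is a monotone path to an optimum of
length at most $d$ if $k=1$~\cite{Naddef} and at most $3d$ if
$k=2$~\cite{BlackShadows}, while for $k\geq3$ exponentially many edges
can be necessary~\cite{BlackLattice}. For Simplex pivots, the case $k=1$
was recently resolved by Sanit\`a~\cite{San}, with a bound of $O(d^3)$.
This leaves exactly one case, $k=2$. After scaling, it is the class of
\emph{half-integral} polytopes, which includes many of the standard
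relaxations in combinatorial optimization~\cite{Schrijver}. To our
knowledge, no polynomial bound was known for this class, even if only the
nondegenerate pivots of a run from a given basis are counted.

\subsection{Our results and comparison with earlier work}

We settle the remaining case.

\begin{theorem}\label{thm:main}
Consider an LP over a half-integral polytope $\mathcal P\subseteq\R^d$.
Every feasible basis can be transformed into an optimal basis by
$O(d^5\log^3d)$ Simplex pivots, of which $O(d^4\log^3d)$ are
nondegenerate.
\end{theorem}

The setting is that of~\cite{San} and is recalled in
Section~\ref{sec:prelim}. The system describing $\mathcal P$ may have any
number of inequalities, redundant or not, with arbitrary real
coefficients, and all pivots are performed on its Standard Equality Form.
The theorem completes the classification for lattice polytopes.

\begin{corollary}\label{cor:threshold}
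Fix an integer $k\geq1$. The worst-case number of Simplex pivots needed
to solve an LP over a lattice polytope in $[0,k]^d$ from a given feasible
basis is bounded by a polynomial in $d$ if and only if $k\leq2$.
\end{corollary}

Two earlier bounds apply to all half-integral LPs, and neither is
polynomial. Perturbation combined with the results of Kalai~\cite{Kalai}
gives a bound that is quasi-polynomial in the number of inequalities.
Kukharenko and Sanit\`a~\cite{KS}, building on Kitahara and
Mizuno~\cite{KM}, give a bound that grows with the ratio between the
largest and the smallest nonzero coordinate of a basic feasible solution.
It is polynomial for many combinatorial LPs, but the ratio involves the
slack variables, and half-integrality does not keep it polynomial.
The paths of Black~\cite{BlackShadows} are produced by a rule that may
select any improving edge. He also obtains pivot rules with polynomially
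many nondegenerate steps when the constraint matrix has small integer
entries, or when all vertices have the same number of fractional
coordinates; degenerate pivots are not counted.

Our proof starts from the \emph{lock-or-grow} idea of~\cite{San}. There,
one fixes a target vertex $t$ and shows that every nondegenerate pivot
has one of two effects. Either a variable that vanishes at $t$ can leave
the basis, and it is then locked out for good, or the smallest face
containing $t$ and the current vertex grows. The second alternative holds
because, in a $0/1$-polytope, this face determines the current vertex.
For half-integral polytopes that is far from true. The hexagon with
vertices $(0,0)$, $(\half,0)$, $(1,\half)$, $(1,1)$, $(\half,1)$,
$(0,\half)$ has three vertices that share no proper face with the origin,
and a product of $d/2$ such hexagons has $3^{d/2}$ of them.

We keep the dichotomy and change both of its sides. In a pivot from $x$,
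we lock a leaving variable $g$ as soon as $t_g\leq2x_g$. If there is no
such variable, then the set of fractional coordinates grows
(Lemma~\ref{lem:dichotomy}). Since $t_g$ may now be positive, excluding
$g$ could cut off the target. Our locks are therefore \emph{soft}: the
variable may enter again, but it is charged a price in an auxiliary
objective, and we only visit vertices that are optimal for this
objective. As long as the true objective has hardly improved, all priced
variables stay close to zero. A counting argument shows that this cannot
last for more than $O(d\log d)$ locks, so we soon gain a fixed fraction
of the gap to $t$ (Theorem~\ref{thm:target}).

To remain optimal for the auxiliary objective, we must follow shadow
paths~\cite{GS,Borgwardt} through degenerate vertices. Shadow rules with
few nondegenerate pivots on $0/1$-polytopes were given in~\cite{BDLKS}.
For an LP with $n$ variables and $m$ equations, the rule of~\cite{KS}
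leaves a vertex after at most $n-m-1$ degenerate pivots, but along an
edge that it does not control. Black, Kafer and Sanit\`a~\cite{BKS} reach
\emph{one} shadow edge within the same bound, starting from a basis on
the shadow. As they point out, the basis at which they arrive may be off
the shadow, so their procedure cannot be repeated. For $0/1$-LPs they
return to a shadow by exchanges that need not be Simplex pivots. We
remove this obstacle for every LP with a bounded feasible region: with
the same number of pivots one can arrive on the shadow again, and hence
follow the whole path (Theorem~\ref{thm:shadow}).

This second result also gives sharper bounds in two special cases
(Corollary~\ref{cor:special}): $O(d^3)$ pivots for half-integral LPs that
list the bounds $\zero\leq v\leq\mathbf 1$ among their constraints, and
$O(kd^2)$ pivots for $k$-level polytopes. All our bounds concern the
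existence of short pivot sequences. The constructions use a target vertex
and solutions of auxiliary LPs, and are not meant as a faster way of
solving LPs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Linear programs and Simplex pivots.}
We write $[n]=\{1,\ldots,n\}$, $\supp(u)$ for the support of a vector
$u$, and $\unit^g$ for the $g$-th unit vector. An LP in Standard Equality
Form (SEF) is
\begin{equation}\label{eq:LP}
 \max\{c\T x:x\in Q\},\qquad Q=\{x\in\R^n:Ax=b,\ x\geq\zero\},
\end{equation}
where $A\in\R^{m\times n}$ has rank $m$. We always assume that $Q$ is
nonempty and bounded, and ``$x$ maximizes $w$'' means that $x$ maximizes
$w\T z$ over $z\in Q$. A \emph{basis} is a set $B\subseteq[n]$ indexing
$m$ linearly independent columns, and $N=[n]\setminus B$. It is
\emph{feasible} if the solution of $Ax=b$, $x_N=\zero$ is nonnegative.
This solution is then a vertex of $Q$, the \emph{basic feasible solution}
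(BFS) of $B$. For $j\in N$, let $r^j$ be the vector of $\ker(A)$ that
equals $1$ at $j$ and $0$ on $N\setminus\{j\}$.

We need reduced costs for several objectives. For $w\in\R^n$, define
$\bar w\in\R^n$ by $\bar w_j=w\T r^j$ for $j\in N$ and $\bar w_B=\zero$;
the basis will always be the current one. If $x$ is the BFS of $B$, then
every $z\in Q$ satisfies
\begin{equation}\label{eq:expand}
 z-x=\sum_{j\in N}z_jr^j,\qquad w\T(z-x)=\sum_{j\in N}\bar w_jz_j .
\end{equation}
A feasible basis is \emph{$w$-optimal} if $\bar w\leq\zero$, in which
case its BFS maximizes $w$. It is \emph{optimal} if it is $c$-optimal.
Every feasible basis is $\zero$-optimal.

A \emph{Simplex pivot} selects an entering index $j\in N$ with
$\bar c_j>0$, computes $\theta=\min\{x_i/(-r^j_i):r^j_i<0\}$, and selects
a leaving index $g$ attaining this minimum. The result is the feasible
basis $(B\setminus\{g\})\cup\{j\}$, with BFS $x'=x+\theta r^j$. The
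condition on the entering index always refers to the true objective $c$.
The pivot is \emph{degenerate} if $\theta=0$. Otherwise $[x,x']$ is an
edge of $Q$ with $c\T x'>c\T x$, and the possible leaving indices are
exactly those with $x_g>0=x'_g$.

\paragraph{Duality.}
A \emph{dual slack} for $w$ is a vector of the form $u=A\T\pi-w$ with
$\pi\in\R^m$, or equivalently a vector $u$ such that
\begin{equation}\label{eq:slack}
 w\T y=-u\T y\qquad\text{for all }y\in\ker(A).
\end{equation}
For a basis $B$, the only dual slack for $w$ that vanishes on $B$ is
$-\bar w$. If $\bar w_j=0$, this vector vanishes on $B\cup\{j\}$, which
gives the following.

\begin{lemma}\label{lem:unchanged}
If $\bar w_j=0$, then a pivot with entering index $j$ leaves the vector
$\bar w$ unchanged, whichever index leaves.
\end{lemma}

We also need a standard form of complementary slackness.

\begin{lemma}\label{lem:certificate}
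Let $F$ be the set of maximizers of $w$. There is a dual slack
$u\geq\zero$ for $w$ such that $u\T z=0$ for all $z\in F$ and
$|\supp(u)|\leq n-m-\dim F$.
\end{lemma}
\begin{proof}
By LP duality, some dual slack $u\geq\zero$ satisfies $u\T z=0$ on $F$.
Choose one whose support $I$ is minimal. The functionals $y\mapsto y_i$,
$i\in I$, are linearly independent on $\ker(A)$: otherwise some nonzero
vector supported in $I$ is orthogonal to $\ker(A)$, and adding a suitable
multiple of it to $u$ keeps $u$ nonnegative and reduces its support.
Hence $\{y\in\ker(A):y_I=\zero\}$ has dimension $n-m-|I|$. This space
contains all differences of points of $F$.\qed
\end{proof}

\paragraph{Half-integral LPs.}
A \emph{half-integral LP} maximizes a linear function over a polytope
\begin{equation}\label{eq:P}
 \mathcal P=\{v\in\R^d:Ev=f,\ Hv\leq h,\ v\geq\zero\}
\end{equation}
whose vertices lie in $\{0,\half,1\}^d$. The rows of $E$, if any, are
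linearly independent, and nothing is assumed about $Hv\leq h$. Adding the
slack variables $s=h-Hv$ gives an LP of the form~\eqref{eq:LP} in
$x=(v,s)$, with $n-m\leq d$. Let $V$ index the $d$ original variables.
The projection $x\mapsto x_V$ is an affine bijection from $Q$ to
$\mathcal P$. Thus vertices of $Q$ are determined by their half-integral
coordinates in $V$, and every affine function on $Q$ is an affine
function of these coordinates.

\section{Following a shadow path}\label{sec:shadow}

In this section, \eqref{eq:LP} is an arbitrary LP with a nonempty bounded
feasible region. Neither integrality nor genericity is assumed.

\begin{theorem}\label{thm:shadow}
Let $w\in\R^n$. From any $w$-optimal basis there is a sequence of Simplex
pivots to an optimal basis with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each edge traversed there is a $\lambda\geq0$ such that both of
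its endpoints maximize $w+\lambda c$.
\item If $L$ edges are traversed, the sequence has at most $(L+1)(n-m)$
pivots.
\end{enumerate}
\end{theorem}

In the usual situation, where each objective $w+\lambda c$ with
$\lambda\geq0$ is maximized at a vertex or along an edge, (i) says that
the path traversed is the shadow path from $w$ to $c$.

\paragraph{Changing the basis at a vertex.}
As $\lambda$ increases, the parametric Simplex method keeps all reduced
costs of $w+\lambda c$ nonpositive, and it may stall for a long time in
doing so. We only need these sign conditions when we leave the vertex.
Until then, we drop those that hold strictly in every dual solution we
are aiming for. Each pivot will lock one index into the basis, and the
set of dropped conditions can only grow. Steering degenerate pivots by a
known dual solution is an idea found in~\cite{FT,KS,San}. What is needed
here is to reach optimality for one objective by pivots that are
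improving for another.

\begin{lemma}\label{lem:transfer}
Let $B$ be a $w$-optimal basis whose BFS $x$ maximizes
$w^*=w+\lambda^*c$, where $\lambda^*\geq0$. Let $F$ be the set of
maximizers of $w^*$. Then at most $n-m-\dim F$ degenerate Simplex pivots
lead from $B$ to a $w^*$-optimal basis.
\end{lemma}
\begin{proof}
Let $Z=\{i:x_i=0\}$. For $S\subseteq Z$, let $U(S)$ be the set of
nonnegative dual slacks for $w^*$ with support in $S$, and let
\[
 K(S)=\{i\in[n]:u_i>0\text{ for all }u\in U(S)\}.
\]
For the current basis, put $u(\lambda)=-\bar w-\lambda\bar c$. This is a
dual slack for $w+\lambda c$ with support in $N$. We maintain a basis $B$
with BFS $x$, a set $S$ and a number $\lambda\in[0,\lambda^*]$ such that
\begin{align}
 &N\subseteq S\subseteq Z\quad\text{and}\quad U(S)\neq\varnothing,
 \label{eq:invS}\\
 &u(\lambda)_i\geq0\quad\text{for all }i\notin K(S).\label{eq:invK}
\end{align}
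We start with $\lambda=0$ and $S=N\cup\supp(u^0)$, where $u^0$ is given
by Lemma~\ref{lem:certificate} for $w^*$. Both conditions hold, and
$|S\setminus N|\leq n-m-\dim F$. There are two cases.

\smallskip
\emph{Case 1: $u(\lambda^*)_i\geq0$ for all $i\notin K(S)$.}
We claim that $u(\lambda^*)\geq\zero$, so that $B$ is $w^*$-optimal and
we can stop. Suppose that $u(\lambda^*)$ has a negative coordinate,
necessarily in $K(S)$. Take $u\in U(S)$ and move along the segment from
$u$ to $u(\lambda^*)$. All its points are dual slacks for $w^*$, are
supported in $S$, and are nonnegative outside $K(S)$. The coordinates in
$K(S)$ are positive at $u$. The first point at which one of them vanishes
therefore belongs to $U(S)$, contradicting the definition of $K(S)$.

\smallskip
\emph{Case 2: $u(\lambda^*)_i<0$ for some $i\notin K(S)$.}
The values satisfying~\eqref{eq:invK} form a closed interval that
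contains $\lambda$ but not $\lambda^*$. Increase $\lambda$ to its right
endpoint. Then $\lambda<\lambda^*$, and some $j\notin K(S)$ has
$u(\lambda)_j=0$ and $\bar c_j>0$; in particular $j\in N$. Since
$j\notin K(S)$, there is a $u\in U(S)$ with $u_j=0$.
By~\eqref{eq:slack},
\[
 -u\T r^j=\bar w_j+\lambda^*\bar c_j=(\lambda^*-\lambda)\bar c_j>0 .
\]
Hence some index $g$ has $u_g>0$ and $r^j_g<0$. It lies in $B\cap S$, so
$x_g=0$, and exchanging $g$ for $j$ is a degenerate Simplex pivot. We
perform it and remove $j$ from $S$.

The new nonbasic set $(N\setminus\{j\})\cup\{g\}$ is contained in
$S\setminus\{j\}$, and $u\in U(S\setminus\{j\})$, so~\eqref{eq:invS}
still holds. The vector $u(\lambda)$ is unchanged by
Lemma~\ref{lem:unchanged}, and $U(S\setminus\{j\})\subseteq U(S)$ implies
$K(S\setminus\{j\})\supseteq K(S)$. So~\eqref{eq:invK} holds as well.

\smallskip
Each occurrence of Case 2 lowers $|S\setminus N|$ by one. Thus Case 1 is
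reached after at most $n-m-\dim F$ pivots.\qed
\end{proof}

\paragraph{Optimal-basis cleanup.}
Taking $w=\zero$ and $\lambda^*=1$ recovers the following fact
from~\cite[Section~4]{San}.

\begin{lemma}\label{lem:cleanup}
If the BFS of a feasible basis maximizes $c$, then at most $n-m$
degenerate Simplex pivots lead to an optimal basis.
\end{lemma}

\paragraph{Crossing an edge.}
Let $x$ be a vertex that maximizes $w$ but not $c$. The largest
$\lambda\geq0$ for which $x$ maximizes $w+\lambda c$ is
\begin{equation}\label{eq:Lambda}
 \Lambda(x,w)=\min\left\{\frac{w\T(x-z)}{c\T(z-x)}:
 z\text{ is a vertex of }Q,\ c\T z>c\T x\right\}.
\end{equation}
For fixed $x$, this expression is continuous in $w$.

\begin{lemma}\label{lem:step}
Let $B$ be a $w$-optimal basis whose BFS $x$ does not maximize $c$, and
let $w^*=w+\Lambda(x,w)c$. At most $n-m-1$ degenerate Simplex pivots lead
from $B$ to a $w^*$-optimal basis that admits a nondegenerate Simplex
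pivot whose entering index $j$ satisfies $\bar w^*_j=0$. After this
pivot the basis is again $w^*$-optimal, whichever index leaves.
\end{lemma}
\begin{proof}
The last assertion is Lemma~\ref{lem:unchanged}. For the rest, call $w$
\emph{generic} if, for every basis and every $\lambda\in\R$, at most one
nonbasic index $j$ satisfies $\bar w_j+\lambda\bar c_j=0$.

Suppose first that $w$ is generic, and let $z$ attain the minimum
in~\eqref{eq:Lambda}. Both $x$ and $z$ maximize $w^*$, so
Lemma~\ref{lem:transfer} reaches a $w^*$-optimal basis within $n-m-1$
pivots. At this basis,~\eqref{eq:expand} gives
$\sum_{j\in N}\bar w^*_jz_j=0$, and no term is positive. Hence $z_j=0$
for all $j\in N$ with $\bar w^*_j\neq0$. By genericity and $z\neq x$, we
get $z-x=z_jr^j$ for a single index $j$, with $z_j>0$ and
$\bar w^*_j=0$. It follows that $\bar c_j>0$ and that the step length for
$j$ is at least $z_j$, as required.

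Now let $w$ be arbitrary. For a basis and distinct nonbasic indices
$i,j$, the linear map $w\mapsto(\bar w_i,\bar w_j)$ is onto $\R^2$, and
this pair violates genericity only if the image is a multiple of
$(\bar c_i,\bar c_j)$. So the nongeneric vectors lie in finitely many
proper subspaces. The objectives for which $B$ is optimal form a convex
cone with nonempty interior. Therefore $w$ is the limit of generic
vectors $w^1,w^2,\ldots$ in this cone.

For each $w^k$ we obtain a sequence of at most $n-m-1$ degenerate pivots
and an index $j$. There are finitely many possibilities, so after passing
to a subsequence they are the same for all $k$. Whether an exchange is a
Simplex pivot, and whether it is degenerate, does not depend on $w^k$. At
the final basis we have $\bar w^k+\Lambda(x,w^k)\bar c\leq\zero$, with
equality in coordinate $j$. Letting $k\to\infty$ gives the same
conditions for $w$.\qed
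\end{proof}

\begin{proof}[of Theorem~\ref{thm:shadow}]
As long as the BFS does not maximize $c$, apply Lemma~\ref{lem:step},
perform the nondegenerate pivot, and continue with $w^*$ in place of $w$.
Each edge costs at most $n-m$ pivots. Both of its endpoints maximize
$w^*$, which is the original $w$ plus a nonnegative multiple of $c$. The
objective value increases along every edge, so we eventually arrive at a
maximizer of $c$, where we finish with Lemma~\ref{lem:cleanup}.\qed
\end{proof}

\section{Approaching the value of a target vertex}\label{sec:target}

We now turn to a half-integral LP in SEF. Fix a feasible basis $B^0$ with
BFS $x^0$, and a \emph{target} vertex $t$ with
$\Gamma=c\T(t-x^0)>0$. Let $q$ be the least positive integer such that
\begin{equation}\label{eq:q}
 2^q>(2q+1)^{d+1},
\end{equation}
and note that $q=O(d\log d)$.

\begin{theorem}\label{thm:target}
At most $2q(d+1)(n-m)$ Simplex pivots, of which at most $2q(d+1)$ are
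nondegenerate, lead from $B^0$ to a basis whose BFS $x$ satisfies
$c\T(x-x^0)>\Gamma/(4q)$.
\end{theorem}

Half-integrality enters through two lemmas. The first guarantees that
locks occur often, and the second will limit their number.

\paragraph{Lock or grow.}
For a vertex $x$, let $M(x)=\{i\in V:x_i=\half\}$ be its set of
fractional coordinates. The next lemma replaces the dichotomy
of~\cite{San}.

\begin{lemma}\label{lem:dichotomy}
For a nondegenerate Simplex pivot from $x$ to $x'$, at least one of the
following holds.
\begin{enumerate}[label=(\alph*)]
\item Some possible leaving index $g$ satisfies $t_g\leq2x_g$.
\item $M(x)\subsetneq M(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x_V\neq x'_V$. If $x'_i=\half$ for every $i\in V$ with
$x_i\neq x'_i$, then (b) holds. Otherwise, fix $i\in V$ with
$x_i\neq x'_i$ and $x'_i\in\{0,1\}$. Let $w=\unit^i$ if $x'_i=1$, and
$w=-\unit^i$ if $x'_i=0$. Since $\mathcal P\subseteq[0,1]^d$, the vertex
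$x'$ maximizes $w$. Lemma~\ref{lem:certificate} provides a dual slack
$u\geq\zero$ for $w$ with $u\T x'=0$, and by~\eqref{eq:slack},
\[
 u\T z=w\T(x'-z)=|x'_i-z_i|\qquad\text{for all }z\in Q .
\]
In particular, $u\T x\geq\half$ and $u\T t\leq1$. The set
$I=\{g:u_gx_g>0\}$ is therefore nonempty, and
\[
 \sum_{g\in I}u_gt_g\leq u\T t\leq2u\T x=\sum_{g\in I}2u_gx_g .
\]
So some $g\in I$ has $t_g\leq2x_g$. This index satisfies $x_g>0$, and
$x'_g=0$ because $u_g>0$ and $u\T x'=0$. Hence it is a possible leaving
index.\qed
\end{proof}

The argument breaks down for lattice polytopes in $[0,3]^d$, where a long
path can avoid the boundary of the cube. The exponential path
of~\cite{BlackLattice} does exactly this.

\paragraph{Ladders.}
Locks in the sense of~\cite{San} can occur at most $n-m$ times, since
each one removes a nonbasic variable. We need a substitute for variables
that merely stay small. Call a sequence of vertices $y^1,\ldots,y^\ell$
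of $Q$ a \emph{ladder} if for each $i\in[\ell]$ there is an affine
function $\varphi_i$, nonnegative on $Q$, such that
\begin{equation}\label{eq:ladder}
 \varphi_i(y^i)>\sum_{k=i+1}^{\ell}\varphi_i(y^k).
\end{equation}
When all the functions coincide, the following bound is a form of
Goemans' lemma on geometrically decreasing subset sums
(see~\cite{Radzik}). With varying functions, it is similar in spirit to
the bound on the eluder dimension of linear functions in~\cite{RVR}.

\begin{lemma}\label{lem:ladder}
There is no ladder of length $q$.
\end{lemma}
\begin{proof}
Suppose that $y^1,\ldots,y^q$ is a ladder. To each $X\subseteq[q]$ assign
the vector $(|X|,\,2\sum_{k\in X}y^k_V)\in\{0,1,\ldots,2q\}^{d+1}$.
By~\eqref{eq:q}, two distinct sets $X$ and $Y$ receive the same vector.
Removing their common elements, we may assume that they are disjoint.
Every affine function $\varphi$ on $Q$ is an affine function of the
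coordinates in $V$, so
$\sum_{k\in X}\varphi(y^k)=\sum_{k\in Y}\varphi(y^k)$. Let $i$ be the
smallest element of $X\cup Y$, say $i\in X$. Then
\[
 \sum_{k\in X}\varphi_i(y^k)\geq\varphi_i(y^i)
 >\sum_{k>i}\varphi_i(y^k)\geq\sum_{k\in Y}\varphi_i(y^k),
\]
a contradiction.\qed
\end{proof}

\paragraph{Soft locks.}
Algorithm~\ref{alg:soft} maintains a vector $p\geq\zero$ of
\emph{prices} and a number $\lambda\geq0$ such that the basis is
$(\lambda c-p)$-optimal. It crosses edges by means of
Lemma~\ref{lem:step}, which leaves the choice of the leaving index free.
In case (a) of Lemma~\ref{lem:dichotomy}, we let $g$ leave and
\emph{lock} it by adding $1/x_g$ to its price, where $x_g$ is its value
before the pivot. This new charge amounts to $1$ at the vertex just left,
to $0$ at the vertex reached, and to at most $2$ at the target. The same
index may be locked more than once.

\begin{algorithm}[t]
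\caption{Soft-locking procedure}\label{alg:soft}
\begin{algorithmic}[1]
\Require a feasible basis $B^0$ with BFS $x^0$, and a vertex $t$ with
$\Gamma=c\T(t-x^0)>0$
\State $B\gets B^0$, $x\gets x^0$, $p\gets\zero$, $\lambda\gets0$
\While{$c\T(x-x^0)\leq\Gamma/(4q)$}
\State $w\gets\lambda c-p$
\State perform the degenerate pivots of Lemma~\ref{lem:step} for $w$, and
let $j$ be its entering index
\State $\lambda\gets\lambda+\Lambda(x,w)$
\If{some possible leaving index $g$ for $j$ satisfies $t_g\leq2x_g$}
\State select such a $g$ and set $p\gets p+\unit^g/x_g$ \Comment{lock}
\Else
\State select any possible leaving index $g$ \Comment{grow}
\EndIf
\State let $j$ enter and $g$ leave, and update $B$ and $x$
\EndWhile
\State \Return $B$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prices}
Algorithm~\ref{alg:soft} is well defined. If an iteration begins after
$\nu$ locks have been made, then at its beginning
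\begin{equation}\label{eq:small}
 p\T x\leq\frac{2\nu}{4q-1}.
\end{equation}
\end{lemma}
\begin{proof}
We show that the following hold whenever the loop condition is tested:
\begin{enumerate}[label=(\roman*)]
\item $B$ is $(\lambda c-p)$-optimal;
\item $p\T x\leq\lambda\,c\T(x-x^0)$;
\item $p\T t\leq2\nu$, where $\nu$ is the number of locks so far.
\end{enumerate}
All three hold initially. If an iteration begins, then $c\T x<c\T t$, so
by (i) Lemma~\ref{lem:step} applies. Let $x'$, $\lambda'$ and $p'$ be the
values at the end of the iteration.

By Lemma~\ref{lem:step}, the new basis is $(\lambda'c-p)$-optimal. The
index $g$ is nonbasic in it, so raising the price of $g$ lowers its
reduced cost and changes no other. This gives (i). For (ii), we have
$(p')\T x'=p\T x'$ because $x'_g=0$. Moreover, $x$ and $x'$ both maximize
$\lambda'c-p$. Since $\lambda\leq\lambda'$ and $c\T x\geq c\T x^0$, we
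get
\[
 (p')\T x'=p\T x+\lambda'c\T(x'-x)
 \leq\lambda\,c\T(x-x^0)+\lambda'c\T(x'-x)
 \leq\lambda'c\T(x'-x^0).
\]
Finally, a lock increases $p\T t$ by $t_g/x_g\leq2$, which gives (iii).

Now consider the beginning of an iteration. By (i), $x$ is at least as
good as $t$ for the objective $\lambda c-p$. With (iii), this yields
\[
 \lambda\,c\T(t-x)\leq p\T t-p\T x\leq2\nu .
\]
The loop condition is equivalent to $(4q-1)\,c\T(x-x^0)\leq c\T(t-x)$.
Combining these two inequalities with (ii) proves~\eqref{eq:small}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:target}]
We claim that Algorithm~\ref{alg:soft} makes fewer than $2q$ locks.
Suppose not. For $i\in[2q]$, let $y^i$ be the BFS at the beginning of the
iteration that makes the $i$-th lock, let $g_i$ be the index locked, and
define
\[
 \varphi_i(z)=z_{g_i}/y^i_{g_i}.
\]
Then $\varphi_i$ is nonnegative on $Q$ and $\varphi_i(y^i)=1$. At the
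beginning of the iteration that makes the $k$-th lock, we have
$p\T x=\sum_{i<k}\varphi_i(y^k)$. Summing~\eqref{eq:small} over these
iterations gives
\[
 \sum_{i=1}^{2q}\ \sum_{k=i+1}^{2q}\varphi_i(y^k)
 \leq\sum_{k=1}^{2q}\frac{2(k-1)}{4q-1}
 =\frac{2q(2q-1)}{4q-1}<q .
\]
All terms on the left are nonnegative, so the inner sum is smaller than
$1$ for at least $q$ values of $i$. Keep $q$ of the corresponding
vertices $y^i$, in their original order. Discarding the others can only
decrease the inner sums, so~\eqref{eq:ladder} holds. We have found a
ladder of length $q$, contrary to Lemma~\ref{lem:ladder}.

By Lemma~\ref{lem:dichotomy}, every iteration without a lock enlarges
$M(x)\subseteq V$, so at most $d$ such iterations occur consecutively.
The algorithm therefore stops after at most $(2q-1)+2qd<2q(d+1)$
iterations, and then $c\T(x-x^0)>\Gamma/(4q)$. By Lemma~\ref{lem:step},
each iteration consists of at most $n-m-1$ degenerate Simplex pivots and
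one nondegenerate Simplex pivot.\qed
\end{proof}

\section{Final bound and special cases}\label{sec:final}

Theorem~\ref{thm:target} makes the optimality gap decrease geometrically.
A second use of Lemma~\ref{lem:ladder} turns this into a bound that does
not depend on the objective.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $t$ be an optimal vertex and let $\varphi(z)=c\T(t-z)$, an affine
function that is nonnegative on $Q$. As long as the current BFS $x$ has
$\varphi(x)>0$, apply Theorem~\ref{thm:target} to the current basis with
target $t$, and call this a \emph{round}. A round multiplies $\varphi(x)$
by less than $1-1/(4q)$, so $3q$ rounds multiply it by less than
$e^{-3/4}<\half$.

Suppose that more than $3q(q-1)$ rounds are performed. For $i\in[q]$, let
$y^i$ be the BFS at the beginning of round $3q(i-1)+1$. The values
$\varphi(y^i)$ are positive, and each is less than half of its
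predecessor. Thus $y^1,\ldots,y^q$ is a ladder with $\varphi_i=\varphi$
for all $i$, contrary to Lemma~\ref{lem:ladder}.

An optimal vertex is therefore reached within $3q(q-1)$ rounds, and
Lemma~\ref{lem:cleanup} then gives an optimal basis. The number of
nondegenerate pivots is at most $3q(q-1)\cdot2q(d+1)<6(d+1)q^3$, and the
total number of pivots is at most
\[
 \bigl(6q^2(q-1)(d+1)+1\bigr)(n-m)\leq6d(d+1)q^3 .
\]
Since $q=O(d\log d)$, both bounds follow.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:threshold}]
If $k\leq2$, halving the right-hand side gives a half-integral LP with
the same feasible bases and the same Simplex pivots, and
Theorem~\ref{thm:main} applies. For $k\geq3$ we
use~\cite[Theorem~1.1]{BlackLattice}: for every $d\geq1$ there are a
lattice polytope in $[0,3]^{6d}$, an objective and a vertex from which
every monotone path to an optimum has at least $2^d-1$ edges. Starting at
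any basis of that vertex, at least as many nondegenerate pivots are
needed.\qed
\end{proof}

Soft locks serve to handle constraints whose slacks take many different
values. If enough variables take only few values, ordinary locks suffice,
because Theorem~\ref{thm:shadow} lets us release them cheaply. The next
proposition carries over to bases an argument that
Black~\cite{BlackShadows} gave for paths: optimize over a face, and then
leave it along a shadow.

\begin{proposition}\label{prop:levels}
Consider any LP~\eqref{eq:LP}, a set $G\subseteq[n]$ and integers
$k,\ell\geq1$. Suppose that each variable in $G$ takes at most $k$ values
on the vertices of $Q$, and that on every monotone path with $\ell$ edges
some variable in $G$ drops from a positive value to zero. Then from any
feasible basis, at most $(k+\ell)\binom{n-m+1}{2}$ Simplex pivots lead to
an optimal basis, and at most $(k+\ell-1)(n-m)$ of them are
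nondegenerate.
\end{proposition}
\begin{proof}
We use induction on $n-m$; if $n=m$, the only basis is optimal. Cross
edges by Lemma~\ref{lem:step}, with $w=\zero$ each time, until the BFS is
optimal or some $g\in G$ is a possible leaving index of the nondegenerate
pivot. This happens within $\ell$ edges. In the first case, finish with
Lemma~\ref{lem:cleanup}.

In the second case, let $g$ leave and delete its column. The remaining LP
is of the form~\eqref{eq:LP}, and its feasible region is a face of $Q$,
so it satisfies the hypotheses with $G\setminus\{g\}$. Deleting a
nonbasic column changes neither the other reduced costs nor the ratio
tests, so its Simplex pivots are Simplex pivots of the original LP. By
induction, we reach a basis with $g\in N$ and $\bar c_j\leq0$ for all
$j\neq g$.

Let $\mu=\bar c_g$. If $\mu\leq0$, we are done. Otherwise the basis is
$w$-optimal for $w=c-\mu\unit^g$, and we apply Theorem~\ref{thm:shadow}.
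Each edge it traverses, say from $x$ to $x'$, satisfies
\[
 \mu(x'_g-x_g)=(1+\lambda)\,c\T(x'-x)>0
\]
for some $\lambda\geq0$. So $x_g$ increases strictly, there are at most
$k-1$ edges, and at most $k(n-m)$ pivots are used. Apart from the
inductive call, we have made at most $(k+\ell)(n-m)$ pivots, at most
$k+\ell-1$ of them nondegenerate. Adding the bounds for $n-m-1$ completes
the induction.\qed
\end{proof}

A polytope is \emph{$k$-level} if the slack of each facet-defining
inequality takes at most $k$ values on its vertices.

\begin{corollary}\label{cor:special}
Consider an LP over a polytope $\mathcal P\subseteq\R^d$ described as
in~\eqref{eq:P}, and any feasible basis.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal P$ is half-integral and the description contains the
inequalities $v\leq\mathbf 1$, then $O(d^3)$ Simplex pivots, of which
$O(d^2)$ are nondegenerate, lead to an optimal basis.
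\item If $\mathcal P$ is $k$-level (not necessarily half-integral), then
$O(kd^2)$ Simplex pivots, of which at most $kd$ are nondegenerate, lead
to an optimal basis.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Let $G$ consist of $V$ and the slack variables of $v\leq\mathbf 1$.
These take at most three values on the vertices. If none of them drops to
zero along an edge, then every coordinate in $V$ that changes becomes
$\half$, and $M(x)$ grows. So Proposition~\ref{prop:levels} applies with
$k=3$ and $\ell=d+1$.

(b) Every facet of $Q$ has the form $\{z\in Q:z_g=0\}$ for some $g$. Let
$G$ be the set of these indices. For any two distinct vertices $x$ and
$x'$, some facet contains $x'$ but not $x$. So
Proposition~\ref{prop:levels} applies with $\ell=1$.\qed
\end{proof}

We do not know whether the cubic bound in (a) holds for every description
of a half-integral polytope.

\paragraph{AI Disclosure.}
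The results, proofs and text of this paper were produced by Claude, an AI
model, taking~\cite{San} as the starting point.

\end{document}
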